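\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\bC{\mathbb{C}}
\def\Tr{\mathrm{Tr}\,}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\diag{\mathrm{diag}}
\def\meas{\mathrm{meas}}
\def\pr{\mathrm{pr}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Optimality of projective measurements}
\medskip
\centerline{\LARGE for measured $f$-divergences}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a convex function $f$ on $(0,\infty)$, the measured $f$-divergence of two positive definite matrices is
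the largest classical $f$-divergence that a measurement can extract from them. We determine all $f$ for which
projective measurements attain this maximum for every pair. They are exactly the functions
$f(x)=\sup_{s\in J}\{x\varphi(s)-\psi(s)\}$ with $\varphi$ operator concave and $\psi$ operator convex on an
interval $J$. This condition was known to be sufficient, and we prove that it is necessary, with no regularity
assumption on $f$. It is also equivalent to the monotonicity of the projectively measured $f$-divergence under
quantum channels. It follows that operator convexity of $f$ is not enough, and that the question cannot be
decided on matrices of bounded size.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{Sec-1}

A classical divergence has many extensions to non-commuting matrices. Among those that decrease under quantum
channels, the smallest is the measured divergence. For a convex function $f$ on $(0,\infty)$ and positive
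definite matrices $\rho,\sigma$ it is given by
\begin{align}\label{F-1.1}
S_f^\meas(\rho\|\sigma):=\sup\sum_i(\Tr M_i\sigma)\,f\biggl({\Tr M_i\rho\over\Tr M_i\sigma}\biggr),
\end{align}
where the supremum runs over POVMs, i.e., finite families of matrices $M_i\ge0$ with $\sum_iM_i=I$ (zero
members are ignored). Allowing only orthogonal projections $M_i$ gives the projectively measured divergence
$S_f^\pr$, so that
\begin{align}\label{F-1.2}
S_f^\pr(\rho\|\sigma)\le S_f^\meas(\rho\|\sigma).
\end{align}
When equality holds, an optimal measurement needs no auxiliary system and is found by optimizing over a single
Hermitian matrix. We say that $f$ is of \emph{projective type} if equality holds in \eqref{F-1.2} for all
positive definite pairs of all sizes.

Equality is classical for the trace distance \cite{Hel} and the fidelity \cite{FC}. Matsumoto \cite{Ma} gave
sufficient conditions in terms of the operator convexity of a Legendre transform, and Berta, Fawzi and
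Tomamichel \cite{BFT} proved equality for the relative entropy and all R\'enyi divergences. The two quantities
are compared further in \cite{HM} and \cite[Chap.~5]{Hi21}. The most general criterion that we know of is due
to Fang, Fawzi and Fawzi \cite{FFF}. In a slightly different wording, it says that $f$ is of projective type if
\begin{align}\label{F-1.3}
f(x)=\sup_{s\in J}\{x\ffi(s)-\psi(s)\},\qquad x>0,
\end{align}
for an operator concave $\ffi$ and an operator convex $\psi$ on an interval $J$. The choice
$\ffi(s)=p\log s$, $\psi(s)=-(1-p)\log(1-s)$ yields the orthogonal measurement conjecture on the accessible
information of two states (see \cite{Sh}, and \cite{Ke} for qubits). We recall that this special case has been
treated recently by others, and we claim no credit for it.

All these results are sufficient conditions, resting on Jensen's operator inequality. To our knowledge it has
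remained open which $f$ are of projective type, and we have not found an answer even to the narrower question,
natural in the setting of \cite{HM}, whether every operator convex $f$ is. Our goal is to solve this problem.
We prove in Theorem \ref{T-3.1} that \eqref{F-1.3} is also necessary, for an arbitrary convex $f$.

Part of our argument resembles the method of Hiai \cite[Sec.~5]{Hi25}, which concerns trace functions of
quasi-geometric matrix means. There, joint convexity is converted into monotonicity under channels.
Monotonicity traps the function between the measured and the maximal divergences, and the resulting inequality
is tested on small perturbations of a commuting pair. We use the lower bound for $S_f^\pr$. This function is always
jointly convex, and by \eqref{F-1.2} it is monotone exactly when it coincides with the lower end of the
sandwich. We turn that coincidence into an inequality in the Loewner order and perturb a commuting pair.
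In \cite{Hi25} perturbations of size $2\times2$ restrict finitely many parameters. Here a whole function is to
be determined, and all sizes are needed. The perturbations produce a Pick function of two variables, from which
$\ffi$ and $\psi$ are obtained by a fixed point argument.

The paper is organized as follows. Section \ref{Sec-2} collects the facts we use on operator monotone functions
and measured divergences. The characterization is proved in Section \ref{Sec-3}, which has five subsections.
Section \ref{Sec-4} derives explicit criteria and counterexamples, and Section \ref{Sec-5} contains some remarks
and a problem. The exclusion of corners of $f$ is deferred to Appendix \ref{Sec-A}.

\section{Preliminaries}\label{Sec-2}

The positive definite $n\times n$ matrices are denoted by $\bM_n^{++}$, and the open upper half-plane by $\Pi$.
Inner products are conjugate linear in the first variable. We use the following standard facts.

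(a)\enspace
A real function $g$ on an open interval is operator monotone if and only if it continues holomorphically to
$\Pi$ with $\Im g\ge0$. If such a $g$ is non-constant, then $g'>0$ and $(g')^{-1/2}$ is concave \cite{Do}.

(b)\enspace
An operator monotone function on $(\alpha,\infty)$ is operator concave, one on $(-\infty,\beta)$ is operator
convex, and one on $\bR$ is affine. A non-affine operator convex function has strictly positive second
derivative \cite[Chap.~V]{Bh}.

(c)\enspace
If $\psi$ is operator convex on $J$, then $\psi(\sum_is_iM_i)\le\sum_i\psi(s_i)M_i$ for every POVM $(M_i)$ and
all $s_i\in J$ \cite{HP}.

(d)\enspace
For a measurable $\xi:\bR\to[0,1]$ put
\[
E_\xi(y):=\exp\int_\bR\xi(t)\biggl({1\over t-y}-{t\over1+t^2}\biggr)dt,\qquad y\in\Pi.
\]
Then $|E_\xi(i)|=1$ and $0\le\arg E_\xi\le\pi$. For a.e.\ $s\in\bR$ the limit $E_\xi(s+i0)$ exists, is finite
and non-zero, and has argument $\pi\xi(s)$. The function $E_\xi$ continues holomorphically, with positive values,
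across any open interval on which $\xi=0$. Every holomorphic $F:\Pi\to\Pi$ equals $|F(i)|E_\xi$ for an a.e.\
unique $\xi$ \cite{AD}. The indicator function of $(-\infty,0)$ gives $E_\xi(y)=y$.

\medskip
Let $f$ be convex on $(0,\infty)$. We write $\Gamma$ for the set of $z=(h,k)\in\bR^2$ such that $hx-k\le f(x)$
for all $x>0$, with equality for some $x>0$. In that case we say that $z$ \emph{touches at} $x$, and we have
\begin{align}\label{F-2.1}
k'-k\ge x(h'-h),\qquad(h',k')\in\Gamma.
\end{align}
The set $\Gamma$ is the graph of the Legendre transform $f^*$ over an interval $\Lambda$, on which $f^*$ is
continuous, convex and strictly increasing. For non-affine $f$ we write $(h_-,h_+)$ for the interior of
$\Lambda$ and $(k_-,k_+)$ for its image under $f^*$. Then
\begin{align}\label{F-2.2}
f(x)=\sup_{h_-<h<h_+}\{hx-f^*(h)\}.
\end{align}
For $0<a\le b$, the points of $\Gamma$ touching at some $x\in[a,b]$ form a compact set $\Gamma_{a,b}$.
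If $f$ is differentiable, then only one point touches at each $x$, and hence $\Gamma$ contains no line segment.
Subtracting an affine function from $f$ translates $\Gamma$ and changes both sides of \eqref{F-1.2} by the same
amount.

A \emph{labelled POVM} is a POVM $(M_i)$ together with points $z_i=(h_i,k_i)\in\Gamma$. Its \emph{moments} are
$H:=\sum_ih_iM_i$ and $K:=\sum_ik_iM_i$, and its \emph{value} at $(\rho,\sigma)$ is $\Tr\rho H-\Tr\sigma K$.
If the $M_i$ are projections, then $K=f^*(H)$.

\begin{proposition}\label{P-2.1}
Let $\rho,\sigma\in\bM_n^{++}$ satisfy $a\sigma\le\rho\le b\sigma$ with $a>0$.
\begin{itemize}
\item[(1)] $S_f^\meas(\rho\|\sigma)$ is the maximal value of a labelled POVM. The maximum is attained by one with
at most $n^2+2$ members, all of rank one and with labels in $\Gamma_{a,b}$.
\item[(2)] $S_f^\pr(\rho\|\sigma)$ is the maximal value of a labelled projective POVM. The maximum is attained by
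an orthonormal basis with labels in $\Gamma_{a,b}$.
\item[(3)] Both functions are jointly convex, and $S_f^\meas$ does not increase under a positive
trace-preserving map $\Phi$ with $\Phi(\rho),\Phi(\sigma)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
The $i$th term of \eqref{F-1.1} is the maximum of $\Tr M_i(h\rho-k\sigma)$ over $\Gamma$, and it is attained in
$\Gamma_{a,b}$. Splitting $M_i$ into rank one pieces with the same label preserves the value. So (2) follows
from the compactness of the unitary group, and (1) from Carath\'eodory's theorem applied to the compact set
$\{(vv^*,\<v,(h\rho-k\sigma)v\>):\|v\|=1,\ (h,k)\in\Gamma_{a,b}\}$. As for (3), both functions are suprema of
linear ones, and $\Phi^*$ maps labelled POVMs to labelled POVMs.
\end{proof}

For a Hermitian matrix $Y$ put
\[
W(z):=Y-h\rho+k\sigma,\qquad z=(h,k)\in\Gamma.
\]
We call $Y$ a \emph{majorant} for $(\rho,\sigma)$ if $W(z)\ge0$ for all $z\in\Gamma$. Equivalently,
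\begin{align}\label{F-2.3}
\<v,Yv\>\ge\<v,\sigma v\>f(x_v)\quad\mbox{for all $v\ne0$},\qquad x_v:={\<v,\rho v\>\over\<v,\sigma v\>}.
\end{align}
A non-zero $v\in\ker W(z)$ is then called a \emph{contact vector at} $z$. This happens if and only if equality
holds in \eqref{F-2.3} and $z$ touches at $x_v$. In particular, the points that carry a contact vector form a
compact set. The next lemma is the optimality condition of Holevo \cite{Ho} and Yuen, Kennedy and Lax \cite{YKL}.

\begin{lemma}\label{L-2.2}
There is a majorant $Y$ with $\Tr Y=S_f^\meas(\rho\|\sigma)$. For this $Y$, a labelled POVM is optimal if and only
if $W(z_i)M_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Take an optimal labelled POVM, and set $R_i:=h_i\rho-k_i\sigma$ and $Y:={1\over2}\sum_i(R_iM_i+M_iR_i)$. Then
$\Tr Y$ is the optimal value. Given a unit vector $v$ and $z\in\Gamma$, replace each $M_i$ with
$(I-\eps vv^*)M_i(I-\eps vv^*)$ and add the member $(2\eps-\eps^2)vv^*$ with label $z$. The new value is
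$\Tr Y-2\eps\<v,W(z)v\>+O(\eps^2)$, so $W(z)\ge0$. The last assertion holds because every labelled POVM has the
value $\Tr Y-\sum_i\Tr W(z_i)M_i$.
\end{proof}

\section{Functions of projective type}\label{Sec-3}

\begin{theorem}\label{T-3.1}
For a convex function $f$ on $(0,\infty)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $S_f^\pr(\rho\|\sigma)=S_f^\meas(\rho\|\sigma)$ for all $\rho,\sigma\in\bM_n^{++}$ and all $n$;
\item[(ii)] $S_f^\pr(\Phi(\rho)\|\Phi(\sigma))\le S_f^\pr(\rho\|\sigma)$ for all positive definite $\rho,\sigma$
and all completely positive trace-preserving maps $\Phi$ with $\Phi(\rho),\Phi(\sigma)>0$;
\item[(iii)] \eqref{F-1.3} holds with an operator concave $\ffi$ and an operator convex $\psi$ on an open
interval $J$;
\item[(iv)] \eqref{F-1.3} holds with $J=(\alpha,\beta)$, $-\infty\le\alpha<\beta\le\infty$, where $\ffi$ is operator
monotone on $(\alpha,\infty)$ and $\psi$ is operator monotone on $(-\infty,\beta)$.
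\end{itemize}
\end{theorem}

The new implication is (i)$\implies$(iv). It occupies Sections \ref{Sec-3.2}--\ref{Sec-3.5}.

\subsection{Monotonicity and sufficiency}\label{Sec-3.1}

(i)$\implies$(ii) follows from Proposition \ref{P-2.1}(3).

(ii)$\implies$(i).\enspace
We argue as in \cite[Sec.~5.2]{Hi25}. A POVM with non-zero members defines the quantum-classical channel
$\Phi(A):=\diag((\Tr M_iA)_i)$. The sum in \eqref{F-1.1} is at most $S_f^\pr(\Phi(\rho)\|\Phi(\sigma))$, and hence
at most $S_f^\pr(\rho\|\sigma)$.

(iv)$\implies$(iii) is fact (b).

(iii)$\implies$(i).\enspace
This is the argument of \cite{Ma,BFT,FFF}. For a POVM $(M_i)$ and $s_i\in J$, let $X:=\sum_is_iM_i$ have the
spectral decomposition $\sum_jt_jN_j$. By (c) and \eqref{F-1.3},
\begin{align*}
\sum_i\{\ffi(s_i)\Tr M_i\rho-\psi(s_i)\Tr M_i\sigma\}
&\le\Tr\rho\,\ffi(X)-\Tr\sigma\,\psi(X)\\
&=\sum_j\{\ffi(t_j)\Tr N_j\rho-\psi(t_j)\Tr N_j\sigma\}\le S_f^\pr(\rho\|\sigma).
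\end{align*}
Taking the supremum over the $s_i$ and the POVM gives (i).

\subsection{Linear independence of contact vectors}\label{Sec-3.2}

\begin{lemma}\label{L-3.2}
Let $f$ be of projective type, and let $Y$ be a majorant for a positive definite pair $(\rho,\sigma)$. Assume that
no vector is a contact vector at two different points. Then contact vectors at pairwise different points are
linearly independent.
\end{lemma}

\begin{proof}
Suppose not, and choose a dependent family of contact vectors at different points with the least possible
number $N+1$ of members. By assumption $N\ge2$. Compress $\rho,\sigma,Y$ to the span of this family, which has
dimension $N$. Since $W(z)\ge0$, the contact vectors of the compression are the original ones lying in the span.
So we may assume that the space is $\bC^N$, that the set $Z$ of points carrying a contact vector has at least
$N+1$ elements, and that any $N$ contact vectors at different points form a basis.

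Each $\ker W(z)$, $z\in Z$, is one-dimensional. Otherwise it would meet the hyperplane spanned by contact vectors
at $N-1$ other points, giving a dependent family of $N$ members. Moreover, no three points of $Z$ are collinear.
Indeed, $W$ is affine, so a contact vector at the middle point would be one at the outer points too.

Let $z_0$ and $z_N$ be the leftmost and the rightmost points of $Z$, and let $k=\mu h-\nu$ be the line through
them. By the convexity of $f^*$, the function $\chi(h,k):=\mu h-k-\nu$ is non-negative on $Z$, and it vanishes
there only at $z_0$ and $z_N$. Pick further distinct points $z_1,\dots,z_{N-1}\in Z$, and contact vectors $v_i$
at $z_i$ for $0\le i\le N$. Put $R:=\sum_iv_iv_i^*>0$. Replacing $\rho,\sigma,Y$ with
$R^{1/2}\rho R^{1/2}$, $R^{1/2}\sigma R^{1/2}$, $R^{1/2}YR^{1/2}$ and $v_i$ with $R^{-1/2}v_i$, we may assume that
\begin{align}\label{F-3.1}
\sum_{i=0}^Nv_iv_i^*=I.
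\end{align}

Let $c$ be a unit vector orthogonal to $v_1,\dots,v_{N-1}$. For small $\eps>0$ the matrices
$\rho_\eps:=\rho-\eps\mu cc^*$ and $\sigma_\eps:=\sigma-\eps cc^*$ are positive definite. A POVM $(u_ju_j^*)$ with
labels $y_j$ has at $(\rho_\eps,\sigma_\eps)$ the value
\[
\Tr Y-\eps\nu-\sum_j\<u_j,W(y_j)u_j\>-\eps\sum_j\chi(y_j)|\<c,u_j\>|^2.
\]
Both sums vanish for the POVM \eqref{F-3.1} with labels $z_i$. As $f$ is of projective type, there is an
orthonormal basis $(u_j^\eps)$, with labels $y_j^\eps$ in a compact subset of $\Gamma$ independent of $\eps$, such
that
\[
\sum_j\<u_j^\eps,W(y_j^\eps)u_j^\eps\>+\eps\sum_j\chi(y_j^\eps)|\<c,u_j^\eps\>|^2\le0.
\]
The first sum is non-negative. Hence the second is non-positive, and the first is $O(\eps)$. Letting
$\eps\searrow0$ along a subsequence, we obtain an orthonormal basis of contact vectors $u_j$ at points $y_j\in Z$
with $\sum_j\chi(y_j)|\<c,u_j\>|^2\le0$.

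Every term of the last sum must vanish. Thus either $y_j\in\{z_0,z_N\}$, or $u_j$ lies in the span of
$v_1,\dots,v_{N-1}$, which forces $y_j\in\{z_1,\dots,z_{N-1}\}$. In both cases $u_j$ is a multiple of some $v_i$.
This accounts for all the $v_i$ but one, say $v_l$. By \eqref{F-3.1} the rank one matrix $v_lv_l^*$ is diagonal
in the basis $(u_j)$. So $v_l$ is a multiple of another $v_i$, contrary to the assumption.
\end{proof}

The next lemma is deduced from Lemma \ref{L-3.2} by a $2\times2$ construction, given in Appendix \ref{Sec-A}.

\begin{lemma}\label{L-3.3}
A function of projective type is either differentiable or the maximum of two affine functions.
\end{lemma}

An affine $f$ satisfies (iv) with constant $\ffi,\psi$. A non-affine maximum of $h_0x-k_0$ and $h_1x-k_1$, where
$h_0<h_1$ and so $k_0<k_1$, satisfies (iv) with $J=(0,1)$, $\ffi(s)=h_0+s(h_1-h_0)$ and $\psi(s)=k_0+s(k_1-k_0)$.
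Therefore, \emph{for the rest of Section \ref{Sec-3} we assume that $f$ is of projective type, differentiable
and non-affine}. After subtracting a tangent we also assume that
\[
h_-<0<h_+,\qquad f^*(0)=0.
\]
Then $f\ge0$, and $h,k$ have the same sign for $(h,k)\in\Gamma$.

\subsection{Perturbations of a commuting pair}\label{Sec-3.3}

We first convert the equality of the two trace functions into inequalities in the Loewner order.

\begin{proposition}\label{P-3.4}
Let $(H_0,K_0)$ be the moments of a labelled POVM, and let $\eta>0$. Then there is a Hermitian matrix $H$ with
spectrum in $\Lambda$ such that
\[
H\ge H_0-\eta I,\qquad f^*(H)\le K_0+\eta I.
\]
\end{proposition}

\begin{proof}
Fix $\rho,\sigma>0$ and take $Y$ as in Lemma \ref{L-2.2}. Since $f$ is differentiable, Lemma \ref{L-3.2} applies,
so the sum of the subspaces $\ker W(z)$ is direct. Consider any optimal labelled POVM, and let $M_z$ be the sum of
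its members with label $z$. The range of $M_z$ lies in $\ker W(z)$. For $v\in\ker W(z)$, the identity
$v=\sum_yM_yv$ and directness give $M_zv=v$. Hence $M_z$ is the orthogonal projection onto $\ker W(z)$. It follows
that all optimal labelled POVMs have the same moments, of the form $(H,f^*(H))$.

Near $(\rho,\sigma)$, the function $S_f^\meas=S_f^\pr$ is the maximum of a compact family of linear functions
by Proposition \ref{P-2.1}(2), and we have just seen that the maximizing one is unique. So $S_f^\meas$ is
differentiable, with gradient $(H,-f^*(H))$. Now consider, for positive definite $\rho,\sigma$, the function
\[
S_f^\meas(\rho\|\sigma)-\Tr\rho H_0+\Tr\sigma K_0+\eta(\Tr\rho-\log\det\rho+\Tr\sigma-\log\det\sigma).
\]
Its first three terms have a non-negative sum, so it attains its minimum at a positive definite pair.
There the gradient vanishes, which means that
\[
H=H_0-\eta I+\eta\rho^{-1},\qquad f^*(H)=K_0+\eta I-\eta\sigma^{-1}.\qedhere
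\]
\end{proof}

\begin{proposition}\label{P-3.5}
For any distinct points $(h_i,k_i)\in\Gamma$, $1\le i\le n$, there are $n\times n$ matrices $P,Q\ge0$ such that
\begin{align}
&(h_i-h_j)P_{ij}+(k_i-k_j)Q_{ij}=k_ih_j-h_ik_j,\qquad1\le i,j\le n,\label{F-3.2}\\
&P_{ii}+xQ_{ii}\le f(x)\quad\mbox{whenever $(h_i,k_i)$ touches at $x$}.\label{F-3.3}
\end{align}
\end{proposition}

\begin{proof}
Assume that $h_1<\dots<h_n$, and put $A:=\diag(h_i)$ and $B:=\diag(k_i)$. Let $U$ be the matrix with all entries
equal to $1$, and let $C:=(I-\eps U)^{1/2}$ for small $\eps>0$. Consider the POVM whose members are $Ce_ie_i^*C$
with label $(h_i,k_i)$, together with $\eps U$ with label $(0,0)$. Its moments are $CAC$ and $CBC$. Apply
Proposition \ref{P-3.4} with $\eta=\eps^2$, and write $K:=f^*(H)$. Then there are $P_\eps,Q_\eps\ge0$ with
\begin{equation}\label{F-3.4}
\begin{aligned}
H&=A+\eps\Bigl(Q_\eps-\Bigl[{h_i+h_j\over2}\Bigr]_{i,j}\Bigr)+O(\eps^2),\\
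K&=B-\eps\Bigl(P_\eps+\Bigl[{k_i+k_j\over2}\Bigr]_{i,j}\Bigr)+O(\eps^2).
\end{aligned}
\end{equation}
Let $h_i'$ be the eigenvalues of $H$ in increasing order, so that $k_i':=f^*(h_i')$ are those of $K$. Weyl's
monotonicity theorem gives $h_i'\ge h_i-O(\eps)$ and $k_i'\le k_i+O(\eps)$. If $(h_i,k_i)$ touches at $x$, then
\begin{align}\label{F-3.5}
k_i'-k_i\ge x(h_i'-h_i)
\end{align}
by \eqref{F-2.1}. Hence both differences are $O(\eps)$. Taking traces in \eqref{F-3.4}, we see that $P_\eps$ and
$Q_\eps$ are bounded. Pass to a subsequence along which $P_\eps\to P$ and $Q_\eps\to Q$.

The terms of order $\eps$ in $HK=KH$ give
\[
-(h_i-h_j)\Bigl(P_{ij}+{k_i+k_j\over2}\Bigr)=(k_i-k_j)\Bigl(Q_{ij}-{h_i+h_j\over2}\Bigr),
\]
which is \eqref{F-3.2}. Since $A$ and $B$ have simple eigenvalues, we have $h_i'=h_i+\eps(Q_{ii}-h_i)+o(\eps)$ and
$k_i'=k_i-\eps(P_{ii}+k_i)+o(\eps)$. Inserting these into \eqref{F-3.5} yields $P_{ii}+xQ_{ii}\le xh_i-k_i=f(x)$.
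\end{proof}

\subsection{A Pick function of two variables}\label{Sec-3.4}

Divided by $h_ih_j$, equation \eqref{F-3.2} is a two-variable Loewner condition for the function $k/h$ on $\Gamma$.
The realization in the next proof is modelled on that of Agler, McCarthy and Young \cite{AMY}, and \eqref{F-3.6}
is an inequality of Julia type (cf.\ \cite{AMY2}).

\begin{lemma}\label{L-3.6}
There is a holomorphic function $\Theta:\Pi^2\to\Pi$ such that, for all $(u,v)\in\Pi^2$ and all
$(h,k)\in\Gamma\setminus\{(0,0)\}$ touching at $x$,
\begin{align}\label{F-3.6}
\Big|\Theta(u,v)-{k\over h}\Big|^2\le{f(x)\over h^2}\,\Im\Theta(u,v)
\biggl({|u-h|^2\over\Im u}+{|v-k|^2\over x\,\Im v}\biggr).
\end{align}
\end{lemma}

\begin{proof}
Take distinct non-zero points $(h_i,k_i)\in\Gamma$, $1\le i\le n$, matrices $P,Q$ as in Proposition \ref{P-3.5},
and $\eta>0$. Choose $p_i,q_i\in\bC^n$ with
\[
\<p_j,p_i\>={P_{ij}+\eta\delta_{ij}\over h_ih_j},\qquad\<q_j,q_i\>={Q_{ij}+\eta\delta_{ij}\over h_ih_j}.
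\]
The vectors $w_i:=p_i\oplus q_i\in\bC^{2n}$ are linearly independent. Put $Z_i:=h_iI\oplus k_iI$ and
$\theta_i:=k_i/h_i>0$. Then \eqref{F-3.2} reads
\[
\theta_i-\theta_j=\<w_j,(Z_i-Z_j)w_i\>.
\]
Choose $e\in\bC^{2n}$ with $\<e,w_i\>=\theta_i$ for all $i$, and define $Tw_i:=Z_iw_i+e$. The last identity says
that $\<w_j,Tw_i\>=\<Tw_j,w_i\>$. So $T$ extends to a Hermitian operator on $\bC^{2n}$.

For $(u,v)\in\Pi^2$ put $Z:=uI\oplus vI$, $w=p\oplus q:=(T-Z)^{-1}e$ and $\Theta(u,v):=\<e,w\>$. From
$e=(T-Z)w=(T-Z_i)w_i$ we obtain
\begin{align*}
\Im\Theta(u,v)&=\|p\|^2\,\Im u+\|q\|^2\,\Im v,\\
\Theta(u,v)-\theta_i&=(u-h_i)\<p_i,p\>+(v-k_i)\<q_i,q\>.
\end{align*}
The Cauchy--Schwarz inequality now gives
\[
|\Theta(u,v)-\theta_i|^2\le\Im\Theta(u,v)\biggl(\|p_i\|^2{|u-h_i|^2\over\Im u}+\|q_i\|^2{|v-k_i|^2\over\Im v}\biggr).
\]
Here $h_i^2\|p_i\|^2\le f(x)+\eta$ and $h_i^2\|q_i\|^2\le f(x)/x+\eta$ by \eqref{F-3.3}, for every $x$ at which
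$(h_i,k_i)$ touches.

Let the finite sets increase so that their touching points exhaust a dense subset of $\{x:f'(x)\ne0\}$, and let
$\eta\searrow0$. Since $\Im\Theta\le|\Theta-\theta_1|$, the functions $\Theta$ are locally uniformly bounded.
By Montel's theorem a subsequence converges to a function with $\Im\Theta\ge0$. The limit satisfies
\eqref{F-3.6} on the dense set, and so for all $x$ by the continuity of $f'$. If $\Im\Theta$ vanished somewhere,
then $k/h$ would be constant on $\Gamma\setminus\{(0,0)\}$. This is impossible, as $\Gamma$ contains no segment.
\end{proof}

For $\delta>0$ put $\Theta_\delta(u,v):=\Theta(u+i\delta,v+i\delta)$. This function is holomorphic on a
neighborhood of $\overline\Pi^2$, with values in $\Pi$. The next lemma shows that the equation
$v=u\Theta_\delta(u,v)$ recovers $\Gamma$ as $\delta\searrow0$.

\begin{lemma}\label{L-3.7}
Let $(u,v)\in\overline\Pi^2$ satisfy $v=u\Theta_\delta(u,v)$, and let $(h,k)\in\Gamma$ touch at $x$.
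\begin{itemize}
\item[(1)] If $u=h>0$, then $|v-k|\le\delta(1+x)f(x)/k$.
\item[(2)] If $v=k<0$, then $|u-h|\le\delta(1+x)f(x)/(x^2|h|)$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply \eqref{F-3.6} at $(u+i\delta,v+i\delta)$. Note that if $\zeta\in\overline\Pi$, $d:=|\zeta|$ and
$t:=\Im\zeta$, then
\[
{t\over t+\delta}\,|\zeta+i\delta|^2\le d^2+t\delta,\qquad t\le d.
\]

(1)\enspace
Take $\zeta=v-k$. Since $\Theta_\delta(u,v)=v/h$, we get $xhd^2\le f(x)\{xt\delta+d^2+t\delta\}$. As
$xh-f(x)=k$, this implies $kd^2\le(1+x)f(x)d\delta$.

(2)\enspace
Take $\zeta=u-h$. Now $\Theta_\delta(u,v)=k/u$ has imaginary part $|k|t/|u|^2$, and we get
$|k|d^2\le f(x)\{d^2+t\delta+t\delta/x\}$. As $|k|-f(x)=x|h|$, this implies $x|h|d^2\le(1+1/x)f(x)d\delta$.
\end{proof}

Both bounds are $O(\delta)$, uniformly for $h$ in compact subsets of $(h_-,h_+)\setminus\{0\}$.

\subsection{Construction of $\ffi$ and $\psi$}\label{Sec-3.5}

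For a measurable $\xi:\bR\to[0,1]$, write $\xi_-$ and $\xi_+$ for its products with the indicator functions of
$(-\infty,0)$ and $(0,\infty)$. Given $c_1,c_2\ge0$, define
\begin{align}\label{F-3.7}
\ffi(y):={c_1y\over E_{\xi_-}(y)},\qquad\psi(y):=c_2yE_{\xi_+}(y).
\end{align}
By (d), both functions map $\Pi$ into $\overline\Pi$, and $|\ffi(i)|=c_1$, $|\psi(i)|=c_2$. The function $\ffi$
continues across $(0,\infty)$ and is non-decreasing there. It is positive there if $c_1>0$, and
\[
\ffi(1)\le\kappa c_1,\qquad\kappa:=\exp\int_{-\infty}^0\Big|{1\over t-1}-{t\over1+t^2}\Big|\,dt<\infty.
\]
The function $-\psi(-y)$ has the same form as $\ffi$, with $\xi(-t)$ and $c_2$ in place of $\xi(t)$ and $c_1$.
So $\psi$ is non-decreasing on $(-\infty,0)$, negative there if $c_2>0$, and $\psi(-1)\ge-\kappa c_2$. We fix
$\lambda>0$ such that
\begin{align}\label{F-3.8}
\kappa\lambda<\min\{h_+,-k_-\}.
\end{align}

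\begin{lemma}\label{L-3.8}
For every $\delta>0$ there are $\xi$ and $c_1,c_2>0$ with $c_1+c_2=\lambda$ such that the functions
\eqref{F-3.7} satisfy $\psi=\ffi\,\Theta_\delta(\ffi,\psi)$ on $\Pi$.
\end{lemma}

\begin{proof}
Let $m_0>0$ and $m_1$ be the minimum and the maximum of $|\Theta_\delta|$ on the compact set
$\{(u,v)\in\overline\Pi^2:|u|+|v|=\lambda\}$. The pairs $(\xi,c)$ with $0\le\xi\le1$ and $c\in[m_0,m_1]$ form a
convex set, which is compact and metrizable for the weak* topology of $L^\infty(\bR)\times\bR$.

Given $(\xi,c)$, define $\ffi,\psi$ by \eqref{F-3.7} with $c_1:=\lambda/(1+c)$ and $c_2:=\lambda c/(1+c)$. Then
$\Theta_\delta(\ffi,\psi)$ maps $\Pi$ into $\Pi$, so it equals $c'E_{\xi'}$ by (d), and $c'\in[m_0,m_1]$.
The map $(\xi,c)\mapsto(\xi',c')$ is continuous. Indeed, the kernel defining $E_\xi(y)$ is integrable in $t$, so
convergence of $(\xi,c)$ implies pointwise convergence of $\ffi,\psi$ and of $c'E_{\xi'}$. Convergence of
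$(\xi',c')$ follows from compactness and the uniqueness in (d).

By the Schauder--Tychonoff theorem the map has a fixed point. At a fixed point we have
$\psi/\ffi=cE_\xi=\Theta_\delta(\ffi,\psi)$.
\end{proof}

In view of \eqref{F-2.2}, the next proposition proves (i)$\implies$(iv) and so completes the proof of
Theorem \ref{T-3.1}.

\begin{proposition}\label{P-3.9}
There are $-\infty\le\alpha<\beta\le\infty$ and non-constant operator monotone functions $\ffi$ on
$(\alpha,\infty)$ and $\psi$ on $(-\infty,\beta)$ such that $\ffi$ maps $(\alpha,\beta)$ onto $(h_-,h_+)$ and
$\psi=f^*\circ\ffi$ on $(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Take $\delta_m\searrow0$ and solutions $\xi_m,c_{1,m},c_{2,m},\ffi_m,\psi_m$ given by Lemma \ref{L-3.8}. We may
assume that $\xi_m\to\xi$ weak* and $c_{j,m}\to c_j$, so that $c_1+c_2=\lambda$. Define $\ffi,\psi$ from these
limits by \eqref{F-3.7}. Then $\ffi_m\to\ffi$ locally uniformly on $(0,\infty)$, and $\psi_m\to\psi$ locally
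uniformly on $(-\infty,0)$. Put
\[
\beta:=\sup\{s>0:\ffi(s)<h_+\},\qquad\alpha:=\inf\{s<0:\psi(s)>k_-\}.
\]
By \eqref{F-3.8} we have $\alpha<-1$ and $\beta>1$.

{\it Step 1. If $c_1>0$, then $\xi=0$ a.e.\ on $(0,\beta)$, $\psi=f^*\circ\ffi$ there, and $c_2>0$.}\enspace
Let $L\subset(0,\beta)$ be a compact interval. For large $m$, the set $\ffi_m(L)$ lies in a fixed compact subset
of $(0,h_+)$. For a.e.\ $s\in L$, the pair $(u,v)=(\ffi_m(s),\psi_m(s+i0))$ satisfies
$v=u\Theta_{\delta_m}(u,v)$. Lemma \ref{L-3.7}(1) therefore gives
\begin{align}\label{F-3.9}
\psi_m(\,\cdot+i0)\longrightarrow f^*\circ\ffi>0\quad\mbox{in $L^\infty(L)$}.
\end{align}
The argument of $\psi_m(s+i0)$ is $\pi\xi_m(s)$. Hence $\xi_m\to0$ in $L^\infty(L)$, and $\xi=0$ a.e.\ on $L$.

Split the integral defining $\log E_{(\xi_m)_+}$ into the parts over $L$ and over its complement. The boundary
values of the first part tend to $0$ in $L^2(L)$, because the Hilbert transform is bounded on $L^2(\bR)$. The second
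part converges to $\log E_{\xi_+}(s)$ at every interior point $s$ of $L$. So $\psi_m(s+i0)\to\psi(s)$ for a.e.\
$s\in L$ along a subsequence. By \eqref{F-3.9} and continuity, $\psi=f^*\circ\ffi>0$ on $(0,\beta)$. In particular
$c_2>0$.

{\it Step 2. If $c_2>0$, then $\xi=0$ a.e.\ on $(\alpha,0)$, $\ffi=(f^*)^{-1}\circ\psi$ there, and $c_1>0$.}\enspace
On a compact interval $L\subset(\alpha,0)$, Lemma \ref{L-3.7}(2) shows that $\ffi_m(\,\cdot+i0)$ converges in
$L^\infty(L)$ to $(f^*)^{-1}\circ\psi<0$. The argument of $\ffi_m(s+i0)$ is $\pi(1-\xi_m(s))$, so again
$\xi_m\to0$ in $L^\infty(L)$. The rest is as in Step 1, with $E_{(\xi_m)_-}$ in place of $E_{(\xi_m)_+}$.

{\it Step 3.}\enspace
Since $c_1+c_2>0$, Steps 1 and 2 show that both $c_1$ and $c_2$ are positive and that $\xi=0$ a.e.\ on
$(\alpha,\beta)$. By (d), $\ffi$ continues across $(\alpha,\infty)$ and $\psi$ across $(-\infty,\beta)$, with real
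values and $\ffi(0)=\psi(0)=0$. By (a) they are non-constant operator monotone functions on these intervals.
Moreover, $\ffi((\alpha,\beta))\subset(h_-,h_+)$ and $\psi=f^*\circ\ffi$ on $(\alpha,\beta)$.

It remains to see that $\ffi$ reaches both ends of $(h_-,h_+)$. If $\beta<\infty$, then $\ffi(\beta)=h_+$ by the
definition of $\beta$. If $\beta=\infty$, then $\xi_+=0$. In that case $f^*(\ffi(s))=c_2s\to\infty$, which forces
$\ffi(s)\to h_+$ as $s\to\infty$. If $\alpha>-\infty$, then $\psi(\alpha)=k_-$, so $\ffi(s)\to h_-$ as
$s\searrow\alpha$. If $\alpha=-\infty$, then $\xi_-=0$ and $\ffi(s)=c_1s\to-\infty$.
\end{proof}

The normalization $f^*(0)=0$ is undone by adding constants to $\ffi$ and $\psi$. So Proposition \ref{P-3.9} holds
for every differentiable non-affine $f$ of projective type.

\section{Consequences and examples}\label{Sec-4}

The first consequence is a regularity statement of the kind familiar from Loewner's theorem.

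\begin{corollary}\label{C-4.1}
Let $f$ be of projective type and not the maximum of two affine functions. Then $f$ is continuously
differentiable, and there is an open interval on which $f$ is real analytic with $f''>0$. On each component of the
complement of this interval, $f$ is affine.
\end{corollary}

\begin{proof}
By Lemma \ref{L-3.3} we can apply Proposition \ref{P-3.9}. The functions $\ffi,\psi$ are not both affine, since
$\Gamma$ contains no segment. By (a) and (b), the analytic function $x(s):=\psi'(s)/\ffi'(s)$ has a strictly
positive derivative on $(\alpha,\beta)$. As $x(s)=(f^*)'(\ffi(s))$, we have $f'(x(s))=\ffi(s)$. So $f$ is analytic
with $f''>0$ on the range of $x(\cdot)$. On this range $f'$ takes all values in $(h_-,h_+)$, so it is constant
on each side.
\end{proof}

Write $f(0^+):=\lim_{x\searrow0}f(x)$ and $f'(\infty):=\lim_{x\to\infty}f(x)/x$. When one of these is infinite,
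as for the relative entropy, the criterion involves a single explicit function.

\begin{theorem}\label{T-4.2}
Let $f$ be convex on $(0,\infty)$.
\begin{itemize}
\item[(1)] If $f'(\infty)=\infty$, then $f$ is of projective type if and only if $(f^*)^{-1}$ is operator monotone
on $(k_-,k_+)$.
\item[(2)] If $f(0^+)=\infty$, then $f$ is of projective type if and only if $f^*$ is operator monotone on
$(h_-,h_+)$.
\item[(3)] If $f'(\infty)=f(0^+)=\infty$, then $f$ is not of projective type.
\end{itemize}
\end{theorem}

\begin{proof}
If $f'(\infty)=\infty$ then $h_+=k_+=\infty$, and if $f(0^+)=\infty$ then $h_-=k_-=-\infty$. The `if' parts thus
follow from Theorem \ref{T-3.1}(iv), with $\psi(s)=s$ in (1) and $\ffi(s)=s$ in (2).

Conversely, let $f$ be of projective type. In all three cases $f$ is not the maximum of two affine functions, so
Proposition \ref{P-3.9} applies. If $h_+=\infty$, then $\beta=\infty$, since otherwise $\ffi(\beta)$ would be
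finite. Hence $\psi$ is affine by (b), and $(f^*)^{-1}=\ffi\circ\psi^{-1}$ is operator monotone. Likewise
$k_-=-\infty$ forces $\alpha=-\infty$. Then $\ffi$ is affine and $f^*=\psi\circ\ffi^{-1}$ is operator monotone.
In case (3) both $\ffi$ and $\psi$ would be affine, which we have seen to be impossible.
\end{proof}

\begin{example}\label{E-4.3}\rm
The following functions are operator convex but not of projective type.

(1)\enspace
Theorem \ref{T-4.2}(3) applies to $x^2+x^{-1}$ and to $(x-1)\log x$, which gives the symmetrized relative entropy.
The latter is the sum of $x\log x$ and $-\log x$, so the class of functions of projective type is not closed under
addition.

(2)\enspace
Let $f''>0$ and $f'(\infty)=\infty$, and put $g:=(f^*)^{-1}$ and $k(x):=xf'(x)-f(x)$. Then $g'(k(x))=1/x$ and
$k'(x)=xf''(x)$. If $f$ is of projective type, then $\sqrt x$ is a concave function of $k$ by (a) and
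Theorem \ref{T-4.2}(1). This means that $x^{3/2}f''(x)$ is non-decreasing. For
\[
f(x)=x^2+{125\over1+x},
\]
which is operator convex on $[0,\infty)$, that quantity equals $133/4$ at $x=1$ and $32$ at $x=4$.

(3)\enspace
The functions $f_\eps(x):=x^2/(1+\eps x)+1/(x+\eps)$ have $f_\eps(0^+)$ and $f_\eps'(\infty)$ both finite. They
converge locally uniformly to $x^2+x^{-1}$ as $\eps\searrow0$. For a fixed positive definite pair, both sides of
\eqref{F-1.2} are continuous under such convergence. By (1), $f_\eps$ is not of projective type for small $\eps$.
\end{example}

The table lists these examples along with some previously known positive cases and their representations
\eqref{F-1.3}.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$f(x)$ & projective type & $J$ & $\ffi(s)$ & $\psi(s)$\\ \hline
$\max\{x-t,0\}$, $t>0$ & yes & $(0,1)$ & $s$ & $ts$\\ \hline
$x\log x$ & yes & $(0,\infty)$ & $1+\log s$ & $s$\\ \hline
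$-\log x$ & yes & $(-\infty,0)$ & $s$ & $-1-\log(-s)$\\ \hline
$x^\gamma$, $\gamma>1$ & yes & $(0,\infty)$ & $\gamma s^{1-1/\gamma}$ & $(\gamma-1)s$\\ \hline
$x\log x-(1+x)\log(1+x)$ & yes & $(0,1)$ & $\log s$ & $-\log(1-s)$\\ \hline
$(x-1)\log x$ & no & & & \\ \hline
$x^2+x^{-1}$ & no & & & \\ \hline
$x^2+125/(1+x)$ & no & & & \\ \hline
\end{tabular}
\end{center}

The necessary conditions in \cite{Hi25} come from $2\times2$ matrices. We finally show that no fixed size would
have been enough for our problem.

\begin{proposition}\label{P-4.4}
For every $n$ there is a smooth $f$ with $f''>0$, not of projective type, such that $S_f^\pr=S_f^\meas$ on all
positive definite pairs of size at most $n$.
\end{proposition}

\begin{proof}
Put $N:=n^2+2$. By \cite{He}, a smooth function $\ffi$ is matrix concave of order $N$ on an open interval if and
only if $[-\ffi^{(i+j)}(s)/(i+j)!]_{i,j=1}^N\ge0$ at every point. For $\sqrt s$ this matrix has the entries
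\[
{(-1)^{i+j}\over\pi}\int_0^\infty{\sqrt t\,dt\over(s+t)^{i+j+1}},
\]
so it is positive definite. It remains so for $\ffi(s):=\sqrt s+\eps g(s)$, where $0\ne g\in C_c^\infty(0,\infty)$
and $\eps>0$ is small. Then $f(x):=\max_{s>0}\{x\ffi(s)-s\}$ is smooth with $f''>0$. It equals $x^2/4$ for small
$x$ but not for all $x$. So it is not analytic, and by Corollary \ref{C-4.1} it is not of projective type.

For a pair of size $d\le n$, Proposition \ref{P-2.1}(1) provides an optimal POVM with at most $N$ members of rank
one. It is the compression of the standard basis of $\bC^N$ by an isometry $V:\bC^d\to\bC^N$. Concavity of order
$N$, applied to a diagonal matrix $D>0$ and its conjugate by $2VV^*-I$, gives $V^*\ffi(D)V\le\ffi(V^*DV)$. This is
the only instance of (c) needed for the proof of (iii)$\implies$(i) in Section \ref{Sec-3.1}.
\end{proof}

\section{Concluding remarks}\label{Sec-5}

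(1)\enspace
When $f$ is not of projective type, $S_f^\pr$ is jointly convex and unitarily invariant but not monotone. The
passage from convexity to monotonicity in \cite[Theorem 5.3]{Hi25} also uses invariance under attaching an
auxiliary state, and this is what fails. In fact, $f$ is of projective type if and only if
$S_f^\pr(\rho\otimes\tau\|\sigma\otimes\tau)=S_f^\pr(\rho\|\sigma)$ for all positive definite $\rho,\sigma$ and all
invertible density matrices $\tau$. The `only if' part follows from monotonicity. For the converse, Naimark's
theorem realizes any labelled POVM by a labelled projective one with a pure auxiliary state, and the value of the
latter is continuous in $\tau$.

(2)\enspace
We have defined projective type through positive definite pairs, which makes the necessity statement stronger.
Nothing changes if singular pairs are included, with $qf(p/q)$ extended to $p,q\ge0$ by lower semicontinuity.
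Under \eqref{F-1.3} this extension equals $\sup_{s\in J}\{p\ffi(s)-q\psi(s)\}$, so the proof of
(iii)$\implies$(i) applies unchanged.

(3)\enspace
Theorem \ref{T-3.1} concerns all sizes at once, and Proposition \ref{P-4.4} shows that each fixed size admits more
functions. We have not determined these larger classes.

\begin{problem}\rm
For a fixed $n$, characterize the convex $f$ such that $S_f^\pr=S_f^\meas$ on all pairs of size at most $n$.
\end{problem}

\appendix

\section{Proof of Lemma \ref{L-3.3}}\label{Sec-A}

Suppose that $f$ is of projective type, is not differentiable at $x_0$, and is not the maximum of two affine
functions. Then $f$ lies strictly above both of its one-sided tangents at $x_0$ on some open interval. A convex
function is twice differentiable almost everywhere, so this interval contains a point $x_1$ at which $f$ has a
second order expansion. After subtracting the tangent at $x_1$, we may assume that
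\begin{align}\label{F-A.1}
0\le f(x)\le C(x-x_1)^2
\end{align}
on a compact interval $L\subset(0,\infty)$ with $x_0,x_1$ in its interior. We have $f(x_0)>0$, for otherwise a
one-sided tangent at $x_0$ would pass through $(x_1,f(x_1))$. Choose $\eta>0$ such that $[x_0-\eta,x_0+\eta]$ lies
in the interior of $L$ and $f$ is positive on it.

For $|\tau-x_0|\le\eta$ and small $\eps\ge0$, let
\[
\sigma:=I,\qquad\rho:=\begin{bmatrix}\tau&\eps\\ \eps&x_1\end{bmatrix}.
\]
For $v=(1,\zeta)$ with $\zeta\in\bC$, the number $x_v$ in \eqref{F-2.3} is
\[
x(\zeta):=x_1+{\tau-x_1+2\eps\,\Re\zeta\over1+|\zeta|^2}\in L.
\]
Put $g(\zeta):=(1+|\zeta|^2)f(x(\zeta))$. Then $g(0)=f(\tau)$, and \eqref{F-A.1} gives
\[
g(\zeta)\le{2C(\tau-x_1)^2\over1+|\zeta|^2}+8C\eps^2.
\]
So, for small $\eps$, the function $g$ has a maximum $m>0$, and all maximizers lie in a disk independent of
$\tau$ and $\eps$. By \eqref{F-2.3}, $Y:=me_1e_1^*$ is a majorant. The vector $e_2$ is a contact vector at
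$(0,0)\in\Gamma$. For each maximizer $\zeta$, the vector $(1,\zeta)$ is a contact vector at every point of
$\Gamma$ that touches at $x(\zeta)$.

Let $\eps>0$. Then no vector $v$ is a contact vector at two different points. Indeed, subtracting the two
equations $W(z)v=0$ would show that $v$ is an eigenvector of $\rho$, and hence also of $Y$. But $\rho$ and $Y$
have no common eigenvector. In particular $x(\zeta)\ne x_0$ for every maximizer $\zeta$, because several points
of $\Gamma$ touch at $x_0$.

When $\eps=0$, the only maximizer is $\zeta=0$. In fact $g(\zeta)\le f(\tau)$ by convexity. Equality for some
$\zeta\ne0$ would make $f$ affine between $\tau$ and $x_1$, which contradicts $f(\tau)>0=f(x_1)=f'(x_1)$.
Hence we can fix a small $\eps>0$ such that all maximizers satisfy $x(\zeta)<x_0$ when $\tau=x_0-\eta$, and
$x(\zeta)>x_0$ when $\tau=x_0+\eta$.

Consider the set of $\tau$ having a maximizer with $x(\zeta)\le x_0$, and the set of $\tau$ having one with
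$x(\zeta)\ge x_0$. These sets are closed and non-empty, and they cover $[x_0-\eta,x_0+\eta]$. So they have a common
point $\tau$. For this $\tau$ there are maximizers $\zeta_\pm$ with $x(\zeta_-)<x_0<x(\zeta_+)$. Choose
$z_\pm\in\Gamma$ touching at $x(\zeta_\pm)$. They are different, since $f$ has a corner at $x_0$. Neither of them
is $(0,0)$, since $f(x(\zeta_\pm))>0$. We have thus found contact vectors in $\bC^2$ at three different points,
which contradicts Lemma \ref{L-3.2}.\qed

\end{document}
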